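\documentclass[12pt]{article}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[british]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\title{Classifying Plumbing Trees Without Bad Vertices\\ up to Rational Homology Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the subgroup of the rational homology cobordism group generated by all definite plumbing trees without bad vertices, with any number of nodes. It is the direct sum of the lens space subgroup and a free abelian group. A basis of the latter consists of the non-linear trees that have no complementary legs and do not bound a rational homology ball, and a finite lattice test decides which trees bound.

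It follows that every class in this subgroup has a representative whose first homology injects into that of any other representative. We also obtain a general linear independence theorem for alternating Montesinos knots in the smooth concordance group.
\end{abstract}

\section{Introduction}

Casson's Problem 4.5 on Kirby's list \cite{kirby} asks for the rational homology $3$-spheres that bound smooth rational homology $4$-balls. For a family closed under connected sum and orientation reversal, an answer amounts to a presentation of the subgroup that the family generates in the rational homology cobordism group $\Theta^3_\Q$. Lisca found one for lens spaces \cite{lisca1,lisca2}. They generate a subgroup $\mathcal L\cong\Z^\infty\oplus(\Z/2)^\infty$, and Aceto, Celoria and Park \cite{ACP} showed that each class in $\mathcal L$ has a representative with smallest possible first homology.

Lens spaces are the boundaries of linear plumbings. For other trees, most results concern one manifold at a time, within a family of three- or four-legged graphs. They cover certain Seifert fibred spaces \cite{lecuona1,lecuona2}, spherical manifolds \cite{choepark}, positive integral surgeries on positive torus knots \cite{AGLL}, and links of singularities with rational homology disc smoothings \cite{SSW,BS}. Lokteva \cite{lokteva} built large families of trees with several nodes that bound rational homology balls. She also pointed out that the usual embedding obstructions work by reduction to linear graphs, and so are hard to apply to trees that are far from linear.

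Here we use a refinement of Donaldson's obstruction that comes from Heegaard Floer homology, due to Greene and Jabuka \cite{GJ} and to Greene and Owens \cite{GO}. A sublattice of $\Z^N$ is \textbf{cubiquitous} if it meets every unit cube $x+\{0,1\}^N$, $x\in\Z^N$. We show that this condition controls the embedding of a tree without bad vertices, whatever its shape, even when the tree is only one summand of the lattice.

\subsection{Plumbing Trees up to Cobordism}

Call a tree $\Gamma$ with integer weights $a_v$ \textbf{admissible} if $a_v\geq\max(2,\deg v)$ for every vertex $v$. Let $Y_\Gamma$ be the boundary of the plumbing of disc bundles over spheres with Euler numbers $-a_v$. Up to orientation, these manifolds include all lens spaces and the branched double covers of all alternating Montesinos links.

A \textbf{leg} at a vertex $q$ is a component of $\Gamma-q$ that is a path, attached to $q$ at one end. If its weights, read from $q$, are $b_1,\dots,b_k$, put $\beta=1/[b_1,\dots,b_k]^-\in(0,1)$. Two legs at the same vertex are \textbf{complementary} if $\beta+\beta'=1$. Such a pair can be removed by a rational homology cobordism (Proposition \ref{prop:legs}).

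Let $\mathcal P\subset\Theta^3_\Q$ be the subgroup generated by all admissible trees. Let $\mathcal G$ be the set of isomorphism classes of non-linear admissible trees $\Gamma$ without complementary legs for which $Y_\Gamma$ does not bound a rational homology ball.

\begin{thmalph}\label{thm:A}
The classes $[Y_\Gamma]$, $\Gamma\in\mathcal G$, are linearly independent in $\Theta^3_\Q/\mathcal L$, and
\[ \mathcal P=\mathcal L\oplus\bigoplus_{\Gamma\in\mathcal G}\Z\,[Y_\Gamma]. \]
\end{thmalph}

Thus a non-linear admissible tree without complementary legs either bounds a rational homology ball or has infinite order modulo lens spaces. Two such trees are rational homology cobordant only if they are equal or both bound. The next theorem makes membership of $\mathcal G$ decidable.

\begin{thmalph}\label{thm:B}
Let $\Gamma$ be a non-linear admissible tree without complementary legs. Then $Y_\Gamma$ bounds a rational homology ball if and only if its intersection lattice, with the sign reversed, embeds as a cubiquitous sublattice of $\Z^{|\Gamma|}$. In that case $\sum_v(a_v-3)\leq1$.
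\end{thmalph}

Theorem \ref{thm:B} is a case of a conjecture of Greene and Owens \cite{GO} on alternating links. Together with Lisca's lists, Theorems \ref{thm:A} and \ref{thm:B} answer Casson's question for every connected sum of manifolds $\pm Y_\Gamma$ with $\Gamma$ admissible. We can also compare these with arbitrary rational homology spheres, extending \cite{ACP}.

\begin{thmalph}\label{thm:C}
Represent a class in $\mathcal P$ by $Y_0=L\,\#\,(\#_iY_{\Gamma_i})\,\#\,(\#_j-Y_{\Delta_j})$, where $\Gamma_i,\Delta_j\in\mathcal G$, no $\Gamma_i$ is isomorphic to a $\Delta_j$, and $L$ is a sum of lens spaces with $|H_1(L)|$ as small as possible. Then $H_1(Y_0)$ is isomorphic to a subgroup of $H_1(Y)$ for every rational homology sphere $Y$ in this class.
\end{thmalph}

In particular, no non-zero element of $\mathcal P$ contains an integral homology sphere.

\subsection{Knots and Surgeries}

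Taking branched double covers is a homomorphism from the smooth concordance group to $\Theta^3_\Q$. Alternating knots with the same oriented cover are mutants \cite{greenemut}, and a rational homology sphere that bounds a rational homology ball has first homology of square order. So Theorem \ref{thm:A} gives the following.

\begin{cor}
Take any family of alternating Montesinos knots, each with non-square determinant and with at least three non-integral tangles, no two of whose fractions sum to an integer. Suppose that no member is a mutant of another member or of its mirror. Then the family is linearly independent in the smooth concordance group modulo $2$-bridge knots.
\end{cor}

By \cite[Section 4.1]{lokteva}, the surgeries $S^3_r(T(p,q))$ with $0<|r-pq|<1$ are, up to orientation, described by admissible trees. One of them answers Lokteva's question of whether $T(8,19)$ has a positive surgery that bounds. For $r=4096/27$ the central weight is $5$ and the legs are $(2,3,2,3)$, $(3,3)$ and $(2,3,2)$. The last two are complementary. Removing them leaves the chain $(4,2,3,2,3)$, which is on Lisca's list.

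Most surgeries on torus knots have a bad vertex, and our theorems say nothing about them.

\begin{question}
Which further relations appear when trees with one bad vertex are allowed?
\end{question}

\subsection{Outline}

Section \ref{sec:prelim} collects the results we quote and explains how we use cubiquity. In Section \ref{sec:lattice} we study the sum of all the vertices of an embedded tree. This is the Wu element, whose use as a cubiquity obstruction goes back to \cite{GO}; see also \cite{CSSSZ}. We show that, without complementary legs, either the embedding is the standard one or the tree nearly fills the coordinates that it meets. In the second case, Section \ref{sec:balls} realises the embedding by spheres in $\#^n\CP^2$. The theorems are proved in Section \ref{sec:proofs}.

\section{Complementary Legs and Cubiquitous Embeddings}\label{sec:prelim}

Let $\Lambda_\Gamma$ be the positive definite lattice with basis the vertices of $\Gamma$, where $v\cdot v=a_v$, adjacent vertices have product $-1$, and other pairs are orthogonal. We write $x^2=x\cdot x$, and $\det\Gamma=\det\Lambda_\Gamma=|H_1(Y_\Gamma)|$.

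\begin{prop}[Lecuona \cite{lecuona2}, Aceto \cite{aceto}]\label{prop:legs}
Deleting two complementary legs at $q$ and lowering $a_q$ by one does not change $[Y_\Gamma]\in\Theta^3_\Q$.
\end{prop}

This move divides the determinant by the square of the denominator of $\beta$. It turns an admissible tree into an admissible tree, or into a single vertex of weight $1$, which describes $S^3$. We will recognise complementary legs as follows.

\begin{lemma}\label{lem:null}
Let $\Lambda_\Gamma\subset\Z^N$. Suppose that a collection of one or two legs at $q$, with $\ell$ vertices in all, involves at most $\ell$ coordinates. Then it consists of two complementary legs.
\end{lemma}

\begin{proof}
The legs span a coordinate subspace, so the projection of $q$ to their span is an integer vector. Its square is $\beta$, or $\beta+\beta'$, and $0<\beta,\beta'<1$.
\end{proof}

Form a graph $G_\Gamma$ by adding one new vertex, the root, joined to each $v$ by $a_v-\deg v$ edges. It is planar and $2$-connected. If $E$ is its set of oriented edges, sending $v$ to its coboundary identifies $\Lambda_\Gamma$ with the lattice of cuts in $\Z^E$. We call this the \textbf{standard embedding}, and use the same name when further, unused coordinates are added. It is primitive. Its orthogonal complement in $\Z^E$ is the lattice of flows $\Lambda^\vee_\Gamma$, which has the same determinant and no unit vectors.

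The manifold $Y_\Gamma$ is the branched double cover of the alternating link with Tait graph $G_\Gamma$. The two chessboard surfaces give negative definite fillings of $Y_\Gamma$ and $-Y_\Gamma$ whose lattices, with the sign reversed, are $\Lambda_\Gamma$ and $\Lambda_\Gamma^\vee$. We quote three facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $(\#_iY_{\Gamma_i})\,\#\,(\#_j-Y_{\Delta_j})$ bounds a rational homology ball, then gluing the ball to these fillings and applying Donaldson's theorem embeds $\bigoplus_i\Lambda_{\Gamma_i}\oplus\bigoplus_j\Lambda^\vee_{\Delta_j}$ as a cubiquitous sublattice of full rank in some $\Z^N$ \cite[Theorem 1 and Section 6]{GO}.
\item\label{F2} The flow lattice of a $2$-connected graph is generated by circuits and is orthogonally indecomposable \cite{BHN}. By Eichler's theorem, the indecomposable summands of a definite lattice are uniquely determined sublattices.
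\item\label{F3} Reduced alternating diagrams with isometric flow lattices have orientation-preservingly homeomorphic branched double covers \cite{greenemut}, and the oriented manifold $Y_\Gamma$ determines $\Gamma$ \cite{neumann}. So $\Lambda_\Gamma^\vee\cong\Lambda_\Delta^\vee$ implies $\Gamma\cong\Delta$, and $\Lambda^\vee_\Gamma\cong\Lambda_\Delta$ implies $Y_\Delta\cong-Y_\Gamma$.
\end{enumerate}

\emph{Until the end of Section \ref{sec:balls}, $\Gamma$ is admissible and $\Lambda_\Gamma\oplus\Lambda'\subset\Z^N$ is cubiquitous, where $\Lambda'$ is any lattice, possibly zero.} We write $x_i=x\cdot e_i$, and change the signs of the basis vectors $e_i$ freely.

We identify a subtree with the sum of its vertices. Disjoint subtrees have product $-1$ if they are adjacent and $0$ otherwise. The standard embedding shows that intersecting subtrees have non-negative product, and that $S^2$ is at least the number $|\partial S|$ of edges of $\Gamma$ leaving $S$. An edge of a subtree $T$ divides it into two \textbf{branches}, $B$ and $B'=T-B$. Every subtree of $T$ is $T$ minus a sum of disjoint branches, one for each edge of $T$ that leaves it.

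A \textbf{test vector} $\kappa$ has one coordinate $\kappa_j=3$ and all others $\pm1$. A \textbf{solution} is a lattice vector $x$ with $x_j\in\{1,2\}$ and $x_i\in\{0,\kappa_i\}$ for $i\neq j$. Cubiquity says that one exists. The integer-valued function $f(x)=\frac12(x^2-\kappa\cdot x)$ satisfies $f\geq-1$, with equality exactly at solutions, and
\[ f(x+y)=f(x)+f(y)+x\cdot y. \]
Let $\omega$ be the linear function on $\Lambda_\Gamma$ with $\omega(v)=1-f(v)$ on vertices. For a subtree $S$ we get $f(S)=1-\omega(S)$. So $\omega(S)\leq2$, with equality exactly when $S$ is a solution.

\begin{lemma}\label{lem:test}
Let $\kappa$ be a test vector.
\begin{enumerate}[label=(\alph*)]
\item Some solution either lies in $\Lambda'$ or is $\pm S$ for a subtree $S$.
\item If $\omega(T)=1$ and a subtree of $T$ is a solution, then so is a branch of $T$.
\item If $\omega(\Gamma)=1$ and no branch of $\Gamma$ is a solution, then $\Lambda'$ contains a solution.
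\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write a solution as $x+x'$ with $x\in\Lambda_\Gamma$ and $x'\in\Lambda'$, and view $x$ as a function on the vertices. It is the sum, over $k\geq1$, of the components of $\{x\geq k\}$ and the negatives of the components of $\{x\leq-k\}$. These pieces and $x'$ have pairwise non-negative products, so one of them has $f=-1$.

(b) If $T-\sum B$ has $\omega=2$, then some $B$ has $\omega(B)\leq-1$, and so $\omega(B')=2$.

(c) By (b), no subtree is a solution. All branches have $\omega\leq1$, so $\omega(S)\geq1-|\partial S|$ for every subtree $S$. Hence $f(-S)=S^2-1+\omega(S)\geq0$. Now apply (a).
\end{proof}

\section{Flat and Tight Trees}\label{sec:lattice}

\begin{dfn}
A vector is \textbf{flat} if all its coordinates lie in $\{0,\pm1\}$. It is \textbf{tight} if one coordinate is $\pm2$ and the others lie in $\{0,\pm1\}$.
\end{dfn}

The word tight is borrowed from Greene's work on changemaker lattices \cite{greenelens}. Every solution is flat or tight.

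\subsection{Edges and Columns}

Let $T$ be a flat or tight subtree, and choose signs so that all $T_i\geq0$. Let $I_0$ and $I_1$ be the sets of coordinates where $T_i=0$ and $T_i=1$. If $T$ is tight, let $t$ be the coordinate with $T_t=2$. Write $x^0$ for the projection of $x$ to the coordinates in $I_0$.

For each edge of $T$ we have $\sum_iB_iB_i'=-1$. A term from $I_0$ equals $-B_i^2$. A term from $I_1$ is $0$ or at most $-2$. The term from $t$ is $1$, $0$, or at most $-3$.

If $T$ is flat, it follows that $B^0=\pm e_s$ for some $s$, and that $B_i\in\{0,1\}$ on $I_1$. So branches of flat trees are flat, and hence \emph{all subtrees of a flat tree are flat}.

If $T$ is tight, each edge has one of three types, numbered by $(B^0)^2$.
\begin{description}
\item[Type 0.] $B_t=1$, $B^0=0$, and $\{B_l,B_l'\}=\{2,-1\}$ for exactly one $l\in I_1$. We say that $l$ is \textbf{marked}.
\item[Type 1.] $\{B_t,B'_t\}=\{0,2\}$ and $B^0=\pm e_s$. We call the edge, and its branch with $t$-coordinate $0$, \textbf{light}.
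\item[Type 2.] $B_t=1$ and $B^0=\pm e_s\pm e_{s'}$ with $s\neq s'$.
\end{description}
All remaining coordinates of $B$ in $I_1$ lie in $\{0,1\}$. In particular, subtrees of a tight tree are flat or tight.

Say that $B$ \emph{contains} $i\in I_1$ if $B_i=1$. Let $B$ and $C$ be disjoint branches, not of type $0$. Then $B\cdot C\leq0$ reads
\begin{equation}\label{eq:D}
-B^0\cdot C^0\ \geq\ B_tC_t+\#\{i\in I_1: B_i=C_i=1\},
\end{equation}
with equality unless $C=B'$. The term $B_tC_t$ is omitted when $T$ is flat. For nested branches $B\subset C$, we apply \eqref{eq:D} to $B$ and $C'$.

\textbf{Column} $i$ of $T$ is the formal combination of the vertices $v\in T$ with coefficients $v_i$. Put $\nu_i=\frac12(\sum_{v\in T}v_i^2-T_i^2)$. Expanding $T^2$ gives
\begin{equation}\label{eq:nu}
\sum_i\nu_i=|T|-1.
\end{equation}
A non-zero column $i\neq t$ has $\nu_i\geq0$. It has $\nu_i=0$ exactly when it is a \textbf{singleton} $p$. It has $\nu_i=1$ exactly when it is a \textbf{dipole} $p-q$ or a \textbf{triangle} $p+p'-q$, on distinct vertices. We write $\pi_s$ for the path in $T$ between the two vertices of a dipole $s$. Its edges are those with $B_s\neq0$.

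\subsection{Flat Trees Are Standard}

\begin{prop}\label{prop:flat}
If $\Gamma$ is flat and has no complementary legs, then its embedding is standard.
\end{prop}

\begin{proof}
Take $T=\Gamma$. We first describe the columns.

Let $s\in I_0$ have a non-zero column. By \eqref{eq:D}, two branches with $B^0=e_s$ are not disjoint, and neither are their complements. So these branches form a chain $B_1\subset\dots\subset B_\ell$. Suppose that $B_a\subset A\subset B_b$ for a branch $A$ and $a<b$. Then $B_a$ and $B_b'$ contain a common coordinate. One of $A$, $A'$ contains it too, so \eqref{eq:D} gives $A^0=e_s$. Thus the edges of the chain are consecutive, and column $s$ is a dipole. The paths $\pi_s$ partition the edges of $\Gamma$.

Let $l\in I_1$. A vertex $v$ has $v_l=1-k$, where $k$ components of $\Gamma-v$ contain $l$. If $l$ is not a singleton, then some $v_l$ is negative, so two disjoint branches contain $l$. By \eqref{eq:D}, their edges lie on the same path $\pi$. Any branch hanging off $\pi$ is disjoint from one of the two, so by \eqref{eq:D} it does not contain $l$. Hence column $l$ is supported on $\pi$, and we say that $l$ \emph{belongs} to $\pi$. The $l$-coordinate is non-constant along the chain of $\pi$, and non-decreasing along every other chain. For a singleton it is non-decreasing along every chain.

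At least $|\Gamma|$ columns are non-zero, so by \eqref{eq:nu} there is a singleton $l_0$, say at the vertex $o$. For $l\in I_1-\{l_0\}$ put $\phi(B)=B_l-B_{l_0}$.

\emph{Claim. If $\phi$ does not take both signs on any chain, then it is constant on each chain.}

Take $\kappa_l=3$, $\kappa_{l_0}=-1$, and $\kappa_i=1$ on the rest of $I_1$, so that $\omega(\Gamma)=1$. Since $\phi(B')=-\phi(B)$, the hypothesis lets us set $\kappa_s=-B_s$ whenever $\phi(B)=1$ and $B^0=\pm e_s$. Then no branch is a solution, and Lemma \ref{lem:test}(c) gives a solution $x\in\Lambda'$. From $x\cdot\Gamma=0$ we get $x=e_l-e_{l_0}+x^0$. From $x\cdot B=0$ we get $\phi(B)=-x_s$ on the chain of $s$. This proves the claim.

Suppose that some path has length at least $2$. Among such paths choose $\pi$, of length $\ell$, so that its vertex $q$ nearest to $o$ is as far from $o$ as possible. By \eqref{eq:D}, some column $l$ belongs to $\pi$. If $q$ were an end of $\pi$, then $B_{l_0}$ would be constant on the chain of $\pi$. The claim would apply to $l$ and make $B_l$ constant there, which is false. So $q$ is interior to $\pi$.

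Let $R$ be the union of the two components of $\Gamma-q$ that meet $\pi$. The claim applies to every other singleton, and shows that the path from $o$ to its vertex contains all the edges of $\pi$ or none. So $R$ carries no singleton. All other paths meeting $R$ have length $1$. A leaf of $\Gamma$ in $R-\pi$ would therefore meet only one dipole, and have weight $1$. Hence $R=\pi-q$ consists of two legs.

The columns meeting $R$ are the dipole of $\pi$ and those belonging to $\pi$. By \eqref{eq:nu} for the flat tree $\pi$, there are at most $\ell$ of them. Lemma \ref{lem:null} now gives complementary legs, a contradiction.

So each edge has its own dipole, and all other non-zero columns are singletons. This is the standard embedding.
\end{proof}

\subsection{Finding a Tight Subtree}

\begin{lemma}\label{lem:minimal}
A minimal non-flat subtree $T$ is tight.
\end{lemma}

\begin{proof}
Choose signs so that all $T_i\geq0$, and let $T_j\geq2$ be the largest coordinate. Define $I_0$ and $x^0$ as before. Consider any test vector with $\kappa_j=3$ and $\kappa_i=1$ on the rest of the support of $T$. Every solution has $x\cdot T\geq2$. So Lemma \ref{lem:test}(a) gives a solution $S$ that is a subtree meeting $T$. Choose $S$ minimal.

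We show that $S\subset T$. Otherwise let $Z$ be a component of $S-(S\cap T)$. Put $\epsilon=2S-\kappa\in\{\pm1\}^N$ and $\eta=S-T/T_j$. The point $T/T_j$ lies in the solid unit cube centred at $\kappa/2$, and $S$ is a vertex of that cube. So $0\leq\epsilon_i\eta_i\leq1$ for all $i$. It follows that
\[ \sum_i\max(\epsilon_iZ_i,0)\ \geq\ \eta\cdot Z=Z^2-1+\frac1{T_j}. \]
The left side is an integer, so all $Z_i\in\{0,\epsilon_i\}$. Then $S-Z$ is a smaller solution, a contradiction.

Suppose now that $T$ is not tight. Then $S\neq T$, so $T$ has an edge. All its branches are flat. Hence $T$ has $n\geq2$ coordinates equal to $2$ and none larger. Each branch equals $1$ on these $n$ coordinates, is non-negative outside $I_0$, and has exactly $n+1$ non-zero coordinates in $I_0$. Since $S_j\geq1$, the subtree $S$ is itself a branch.

Fix a leaf $u$ of $T$. On the support of $u^0$ let $\kappa$ agree with $u$, except at one coordinate $s$. Then $S\cdot u\geq n-1>0$, so $u\in S$. As $S\neq u$, we get $S\cdot u=u^2-1$. So $S$ agrees with $u$ on the support of $u$, except that $S_s=0$. Therefore $S^0$ has exactly one further non-zero entry.

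Consider any two branches $B,C\ni u$ of this form. They have $B^0\cdot C^0\geq n-1$. Their complements are not disjoint, as that would give $B^0\cdot C^0\leq-n$. So they are nested, say $B\subset C$, and $B\cdot C'\leq0$ gives $B^0\cdot C^0\geq n$. Thus their further entries are never opposite entries in the same coordinate. We may therefore choose the rest of $\kappa$ opposite to all these further entries. Then $S$ cannot exist, a contradiction.
\end{proof}

\subsection{Growing a Tight Subtree}

In this subsection $T$ is a \emph{maximal} tight subtree. Our aim is to prove that $T=\Gamma$.

The list of edge types shows that
\begin{equation}\label{eq:E}
\text{branches with $B_t=2$ and $C_t\geq1$ are never disjoint,}
\end{equation}
since they have $B\cdot C\geq2-1$. So the edges of types $0$ and $2$ form a subtree $H$, and all light branches lie outside it. If there are no such edges, let $H$ be the unique vertex that lies in no light branch. A vertex is $T$ minus the branches around it, so column $t$ is $\sum_{v\in H}(2-\deg_Hv)\,v$. If $H$ has at least four leaves, then $\nu_t\geq1$. Otherwise column $t$ is
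\[ 2v\ \ (\nu_t=0),\qquad a+b\ \ (\nu_t=-1),\qquad\text{or}\qquad v_1+v_2+v_3-c\ \ (\nu_t=0). \]

For $l\in I_1$, an \textbf{$l$-branch} is a branch that contains $l$ and is light or of type $2$. Say that $x$ \textbf{fits} $\tau\in\{\pm1\}^{I_0}$ if $x_s\in\{0,\tau_s\}$ for all $s\in I_0$.

\begin{lemma}\label{lem:saturated}
If $l\in I_1$ is not marked, then every $\tau$ is fitted by some $l$-branch.
\end{lemma}

\begin{proof}
Let $\kappa$ be $3$ at $l$, $\tau$ on $I_0$, and $1$ elsewhere. Then $\omega(T)=1$, and every solution has $x\cdot T\geq1$. So some solution is $\pm S$ for a subtree $S$.

If it is $-S$, then $S$ is disjoint from $T$ and adjacent to it, and $-S=e_l-S^0$. Then $T+S$ is tight, contradicting maximality.

So it is $S$, which meets $T$. We have $\omega(S\cap T)+\omega(S\cup T)=3$, so one of these two subtrees is a solution. If $S\cup T$ were, it would be flat or tight and would properly contain $T$. This is impossible, since flat trees have no tight subtrees. So $S\cap T$ is a solution, and by Lemma \ref{lem:test}(b) so is a branch of $T$. As $l$ is not marked, this is an $l$-branch.
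\end{proof}

We need an observation about the vectors $B^0$ of type $2$. By \eqref{eq:D}, no two of them are orthogonal. So their supports are pairwise intersecting two-element sets, and each support carries one vector up to sign. Any family of such supports either has a common element or consists of the three pairs in a three-element set. In the first case, some sign vector is orthogonal to all the vectors in the family.

\begin{lemma}\label{lem:nosingleton}
No column of $T$ is a singleton.
\end{lemma}

\begin{proof}
Let $l$ be a singleton at $o$. It is not marked, and all $l$-branches contain the vertex $o$. So any two of them are nested or have disjoint complements. We find a $\tau$ that none of them fits.

If $B$ is a light $l$-branch, then by \eqref{eq:E} it is nested with every $l$-branch $C$. So $B^0\cdot C^0\geq0$. Set $\tau=-B^0$ on the support of $B^0$, for all such $B$. This is consistent, and it excludes every $l$-branch that uses one of these coordinates.

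The remaining $l$-branches have type $2$. Two of them have $B^0\cdot C^0>0$ if they are nested, and $B^0\cdot C^0<0$ otherwise. If their supports have a common element, choose $\tau$ orthogonal to them all.

Otherwise there are three supports. We claim that at most one occurs with both signs. Suppose that $B^0=-C^0$ and $A^0=-D^0$ have different supports. After renaming, $A^0\cdot B^0=1$ and $B'\subset A'$. Then $C'$ is disjoint from both $A'$ and $B'$. By the equality in \eqref{eq:D}, $B'$ and $C'$ contain a common coordinate. If $A'$ contains it, then \eqref{eq:D} fails for $A'$ and $C'$. If $A$ contains it, then \eqref{eq:D} fails for $A$ and $B'$. This proves the claim.

Choose $\tau$ orthogonal to the vectors on two of the supports, so that the third occurs with only one sign. There are two opposite choices on these three coordinates, and the third vector fails to fit one of them.
\end{proof}

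Call $l\in I_1$ \textbf{shared} if two disjoint light branches contain it.

\begin{lemma}\label{lem:dipoles}
Suppose that all non-zero columns of $T$ in $I_0$ are dipoles. Then every $l\in I_1$ is marked or shared, and $e_i\in\Lambda_T\otimes\Q$ for all $i\in I_1\cup\{t\}$.
\end{lemma}

\begin{proof}
Call $s\in I_0$ special if $\pi_s$ contains an edge of type $2$. There is a sign vector $\tau_0$ on the special coordinates that is orthogonal to all $B^0$ of type $2$. Only the case of three supports without a common element needs checking. There the three vectors form a matrix of determinant $0$ or $\pm2$. It records the signed incidences of paths with edges in a tree, so it is totally unimodular. Its determinant is therefore $0$, and its kernel contains a sign vector.

Suppose that $l$ is neither marked nor shared. By \eqref{eq:E}, the light $l$-branches are nested. So no two have opposite $B^0$, and they lie in one maximal light branch. The path of any special coordinate that they use must cross the edge cutting off that branch. So they use at most one special coordinate. Hence one of $\pm\tau_0$ extends to a $\tau$ that no $l$-branch fits. This contradicts Lemma \ref{lem:saturated}.

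For the second statement, let $n_0$ be the number of edges of type $0$, and let $\ell_s$ be the number of light edges on $\pi_s$. At most $n_0$ coordinates are marked. By \eqref{eq:D}, the light branches with $B^0=e_s$ form a chain, and so do those with $B^0=-e_s$. Each shared coordinate is contained in a member of both chains, for some $s$. Again by \eqref{eq:D}, one coordinate is lost at each step up a chain, and the two top members contain exactly one common coordinate. So $s$ accounts for at most $\ell_s-1$ shared coordinates, and
\[ |I_1|\ \leq\ n_0+\sum_{\ell_s>0}(\ell_s-1). \]
Now $\Lambda_T$ has a basis consisting of $T$ and one branch for each edge. The kernel of $x\mapsto x^0$ contains $T$, the branches of type $0$, and $\ell_s-1$ independent combinations for each $s$ with $\ell_s>0$. Its rank is thus at least $|I_1|+1$, so it spans $\Q^{I_1\cup\{t\}}$.
\end{proof}

\begin{prop}\label{prop:tight}
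If $\Gamma$ is not flat, then it is tight, and $e_i\in\Lambda_\Gamma\otimes\Q$ for all $i\in I_1\cup\{t\}$. The number $M$ of its non-zero columns, and its columns other than dipoles and triangles, are as in one of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $M=|\Gamma|$; the column $2v$.
\item $M=|\Gamma|$; the column $a+b$ and one column with $\nu=2$.
\item $M=|\Gamma|$; the column $v_1+v_2+v_3-c$.
\item $M=|\Gamma|+1$; the column $a+b$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:minimal} there is a maximal tight subtree $T$. It has $M\geq|T|$ non-zero columns. By \eqref{eq:nu}, the sum of $\nu_i-1$ over them is $|T|-1-M\leq-1$. By Lemma \ref{lem:nosingleton}, only column $t$ contributes negatively. This gives the four cases for $T$.

In each case $e_i\in\Lambda_T\otimes\Q$ for $i\in I_1\cup\{t\}$. In (i)--(iii) this follows from $M=|T|$, and in (iv) from Lemma \ref{lem:dipoles}.

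Suppose that a vertex $u\notin T$ is adjacent to $o\in T$. Since $u\cdot T=-1$, we have $u_i\neq0$ for some $i\in I_1\cup\{t\}$. So the projection of $u$ to $\Lambda_T\otimes\Q$ has square at least $1$. This square is the diagonal entry at $o$ of the inverse Gram matrix of $T$. That entry is the effective resistance between $o$ and the root in $G_T$. These two vertices are joined by an edge, since $a_o>\deg_To$, and that edge is not a bridge. So the resistance is less than $1$. This contradiction shows that $T=\Gamma$.
\end{proof}

\section{Building Rational Balls from Tight Trees}\label{sec:balls}

In this section we prove the following.

\begin{prop}\label{prop:balls}
In cases (i)--(iii) of Proposition \ref{prop:tight}, $Y_\Gamma$ bounds a rational homology ball. In case (iv), $Y_\Gamma$ is rational homology cobordant to a lens space of order less than $\det\Gamma$, and $\Gamma$ is linear or has complementary legs.
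\end{prop}

\subsection{Sheets and Tubes}

Suppose that the lattice of a forest with $n$ vertices is embedded in $\Z^n$, with all $|v_i|\leq2$. For each $v_i\neq0$, take a generic line or conic in the $i$th summand of $\#^n\CP^2$, oriented to represent $v_ie_i$. Call this sphere a \textbf{sheet} of $v$. In column $i$, the sheets of $u$ and $v$ meet in $|u_iv_i|$ \textbf{points}, all with the sign of $u_iv_i$. Thus a dipole has one negative point, and a triangle has one positive and two negative points.

For all $u\neq v$, match every positive point between $u$ and $v$ with its own negative point between $u$ and $v$. This leaves one unmatched negative point for each edge of the forest. Call a set of matched pairs \textbf{closed} if no sheet contains exactly one of its points. The next lemma uses the standard operation of tubing along an arc \cite{FQ}.

\begin{lemma}\label{lem:tube}
Let $\mathcal C$ be a set of pairs with no non-empty closed subset. Then the sheets of each vertex can be tubed into one embedded sphere so that exactly the points outside $\mathcal C$ remain.
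\end{lemma}

\begin{proof}
Choosing the last pair first, order $\mathcal C$ so that each pair has a point on a sheet that meets no earlier pair. We cancel the pairs in this order, keeping the surface of each vertex a disjoint union of embedded spheres.

Consider a pair between $u$ and $v$, where the previously unused sheet belongs to $u$. Its two points lie on different components of $u$. If they also lie on different components of $v$, first join those by a tube that avoids everything else. Now connect the two points by an arc in $v$ that avoids all other points, and tube $u$ along this arc with a sufficiently thin tube. The signs are opposite, so orientations match. This removes the pair, and every tube used joins distinct components. At the end, join the remaining components of each vertex.
\end{proof}

If all pairs can be cancelled, a regular neighbourhood of the spheres is the plumbing, with reversed orientation. It carries all the rational second homology of $\#^n\CP^2$. So its complement is a rational homology ball.

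A closed set contains no point of a dipole or of the column $a+b$. It contains all the points of a triangle or none.

We also need to \textbf{unfold} a negative point between $u$ and $v$ that lies in a column other than a triangle. If it is matched with the positive point of a triangle $u+v-q$, replace it by the two negative points $uq$ and $qv$ of that triangle, and repeat with each of these. A triangle has only one positive point, so it is reached at most once. The process therefore ends in a walk from $u$ to $v$. Each step is an edge of the forest, or is matched with a positive point outside the triangles. No step is used twice, by the same walk or by different ones. A walk of $\ell$ steps uses $\ell-1$ triangles, all supported on it.

If a triangle is not reached by any unfolding, then tracing positive points backwards from it leads to a \textbf{cycle of triangles}. Write these as $p_k+p_k'-q_k$, with cyclic indices, so that $p_{k+1}+p'_{k+1}=p_k+q_k$. Their sum is $\sum_kp_k$, which is non-zero and has non-negative coefficients.

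In the situation of Proposition \ref{prop:tight}, the columns in $I_1\cup\{t\}$ are orthonormal for the inverse Gram matrix of $\Gamma$, because their $e_i$ lie in $\Lambda_\Gamma\otimes\Q$. All entries of that matrix are positive. So two disjoint sets of these columns cannot both have non-negative, non-zero sums. Therefore
\begin{equation}\label{eq:cycles}
\text{there is at most one cycle of triangles, and none outside case (iii).}
\end{equation}

\subsection{Proof of Proposition \ref{prop:balls}}

We discard the coordinates that $\Gamma$ does not meet. Let $\mathcal S$ denote a non-empty closed set.

\emph{Case (i).} Only triangles contribute to $\mathcal S$, so it has twice as many negative as positive points. This is absurd, and Lemma \ref{lem:tube} gives the ball.

\emph{Case (ii).} Let $D$ be the column with $\nu=2$. A negative point of $D$ in $\mathcal S$ would unfold inside $\mathcal S$, to a walk whose steps are matched with positive points of $D$. But positive points join vertices of the same sign in $D$, and the ends of the walk have opposite signs. So all negative points of $\mathcal S$ lie in triangles. Then $\mathcal S$ contains a cycle of triangles, contrary to \eqref{eq:cycles}. Again Lemma \ref{lem:tube} applies.

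\emph{Case (iii).} If there is no $\mathcal S$, we are done. Otherwise, as in case (ii), $\mathcal S$ has no negative point in column $t$, and it contains a cycle of triangles. Counting signs, its number of triangles equals its number of points in column $t$. Closedness forces these to be all three points $v_av_b$. So $\mathcal S$ consists of these points and three whole triangles. Unions of closed sets are closed, so $\mathcal S$ is unique.

By \eqref{eq:cycles}, every other triangle $p+p'-q$ is reached by an unfolding. The positive points of column $t$ are used up by $\mathcal S$, so all the walks are paths in $\Gamma$. Thus $q$ lies between $p$ and $p'$, and the triangle is not marked. By Lemma \ref{lem:dipoles} it is shared, so $p$ and $p'$ lie outside $H$. In particular, the walk from $c$ to each $v_a$ is a single edge.

Let $\bar v$ be the restriction of a vertex $v$ to the three triangles of $\mathcal S$. Admissibility gives
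\[ 0\leq c\cdot\Gamma=-2+\sum_{i\in I_1}c_i . \]
Since $c\in H$ is not a positive vertex of any other triangle, $\bar c$ has at least two non-zero entries. The flat vectors $\bar v_1,\bar v_2,\bar v_3\in\Z^3$ have pairwise products $-1$. If one has square $1$, the other two have square $3$. So they account for at least six of the nine entries. It follows that $\bar c$ shares a column with some $\bar v_a$. Hence $\mathcal S$ has a pair $P$ between $c$ and $v_a$.

Treat $\bar c$ and $c-\bar c$ temporarily as two vertices. Every pair involving $c$ has both points on the same one of them. Apply Lemma \ref{lem:tube} to all pairs except $P$. The spheres $\bar c$ and $c-\bar c$ are disjoint. The first meets $v_a$ in the two points of $P$, and the second meets $v_a$ in one negative point. Tube them together along an arc in $v_a$ from the positive point of $P$ to this negative point. The spheres now intersect according to $\Gamma$, which gives the ball.

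\emph{Case (iv).} Let $\sigma$ generate the orthogonal complement of $\Lambda_\Gamma$ in $\Z^{|\Gamma|+1}$. By Proposition \ref{prop:tight}, it is supported on $I_0$. It is then the unique linear relation among the dipoles, so its entries lie in $\{0,\pm1\}$. Put $m=\sigma^2\geq2$.

Add $\sigma$ to $\Gamma$ as an isolated vertex. Up to sign, all columns except $a+b$ are still dipoles or triangles. As in case (i), there is no non-empty closed set. So $Y_\Gamma$ is rational homology cobordant to a lens space of order $m$. The lattice $\sigma^\perp$ has determinant $m$, and it contains $\Lambda_\Gamma$ properly because it contains $e_t$. Hence $m<\det\Gamma$.

Return to $\Gamma$ without $\sigma$. By \eqref{eq:cycles}, the walks of the dipoles partition the edges of $\Gamma$ together with one extra edge $ab$. Let $s_0$ be the dipole whose walk uses $ab$. Every other dipole $s$ has walk $\pi_s$. An edge of type $2$ lies on two paths $\pi_s$, so one of them is $\pi_{s_0}$.

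Now use that $\sigma$ is orthogonal to every branch. The path of a dipole in the support of $\sigma$ has no light edges. An edge of type $2$ has both of its dipoles in that support or neither. As $\sigma\neq0$, the support contains $s_0$, and hence every dipole whose path has an edge of type $2$. The walks of these dipoles lie in $H\cup ab$. All other walks are paths of light edges.

If there are no light edges, then $\Gamma=H$ is linear. Otherwise choose a light path $\pi_s$ whose vertex $q$ nearest to $H$ is as far from $H$ as possible. The components of $\pi_s-q$ are legs. If $\pi_s$ has length $\ell$, they meet only its dipole and its $\ell-1$ triangles. By Lemma \ref{lem:null}, they are complementary. \qed

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity is \ref{F1}. Conversely, take a cubiquitous embedding in $\Z^n$, where $n=|\Gamma|$. It is not standard, since $G_\Gamma$ has more than $n$ edges. By Propositions \ref{prop:flat} and \ref{prop:tight}, $\Gamma$ is tight and falls under (i)--(iii). So $Y_\Gamma$ bounds, by Proposition \ref{prop:balls}. Finally, $\sum_va_v-2(n-1)=\Gamma^2\leq n+3$.
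\end{proof}

For connected sums, we must see how two standard embeddings can overlap.

\begin{lemma}\label{lem:overlap}
Let $\Lambda_{\Gamma}\oplus\Lambda_{\Delta}\oplus\Lambda'\subset\Z^N$ be cubiquitous, where $\Gamma$ and $\Delta$ are admissible and standardly embedded on the sets of coordinates $E$ and $F$. If $E\cap F\neq\emptyset$, then both trees are linear and $Y_\Delta\cong-Y_\Gamma$.
\end{lemma}

\begin{proof}
Let $C$ be a circuit of $G_\Gamma$, with vertices $u_1,\dots,u_k$ in order. Order all vertices of $G_\Gamma$ so that $u_1<\dots<u_k$ are the highest. Direct the $k-1$ edges $u_iu_{i+1}$ of $C$ upwards, and all other edges downwards. Choose the signs of the coordinates in $E$ accordingly. Let $\kappa$ be $3$ on the remaining edge of $C$, $1$ on the rest of $E$, and arbitrary signs outside $E$.

Some solution $x$ lies in one of the three summands, since $f$ is additive over them. It is not in $\Lambda_\Gamma$, because $x\cdot C>0$. So $x|_E$ is a non-negative flow. Each level of the ordering is crossed by at most one upward edge, and that edge carries at most one unit. This forces $x|_E=C$.

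We claim that $C\in\Lambda_\Delta|_E$ or $C\perp\Lambda_\Delta$. Indeed, suppose that $y\cdot C>0$ for some $y\in\Lambda_\Delta$. Choose the signs outside $E$ to agree with those of $y$. Then $x\cdot y>0$, so $x\in\Lambda_\Delta$.

Suppose that some edge of $G_\Gamma$ is not in $F$. Every circuit through it is then orthogonal to $\Lambda_\Delta$. In a $2$-connected graph these circuits span all flows, since any other circuit is a difference of two of them. So $\Lambda_\Delta|_E$ is orthogonal to both cuts and flows, and is zero. This contradicts $E\cap F\neq\emptyset$. By symmetry, $E=F$.

Now $\Lambda_\Delta\subset\Lambda_\Gamma^\vee$, and each circuit lies in $\Lambda_\Delta$ or is orthogonal to it. By \ref{F2}, $\Lambda_\Delta=\Lambda^\vee_\Gamma$, and by \ref{F3}, $Y_\Delta\cong-Y_\Gamma$.

Finally, the vector $\Gamma$ is a minimal cut of $G_\Gamma$, and hence a circuit of $G_\Delta$. Its length is $|E|-|\Gamma|+1=|\Delta|+1$. So it visits every vertex of $G_\Delta$, and $\Delta$ is linear. By symmetry, so is $\Gamma$.
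\end{proof}

Call a connected sum $L$ of lens spaces \textbf{minimal} if $|H_1(L)|$ is smallest among all such sums in its class, with $S^3$ as the empty sum. Then $-L$ is minimal too. Write $L=\#_kY_{A_k}$ with each $A_k$ linear and admissible.

\begin{lemma}\label{lem:standard}
Let $L$ be minimal and let $\Gamma_i\in\mathcal G$. In any cubiquitous embedding of $\bigoplus_i\Lambda_{\Gamma_i}\oplus\bigoplus_k\Lambda_{A_k}\oplus\Lambda'$, the trees $\Gamma_i$ and $A_k$ are standardly embedded on pairwise disjoint sets of coordinates.
\end{lemma}

\begin{proof}
By minimality and Proposition \ref{prop:legs}, no $A_k$ has complementary legs. If one of the trees were not flat, Propositions \ref{prop:tight} and \ref{prop:balls} would contradict the definition of $\mathcal G$ or the minimality of $L$. So all are standard, by Proposition \ref{prop:flat}. By Lemma \ref{lem:overlap}, an overlap would give two cancelling summands of $L$.
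\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Repeated use of Proposition \ref{prop:legs} shows that $\mathcal L$ and $\mathcal G$ generate $\mathcal P$. Any relation modulo $\mathcal L$ can be written as
\[ [L]+\sum_i[Y_{\Gamma_i}]=\sum_j[Y_{\Delta_j}], \]
where $L$ is minimal, the trees lie in $\mathcal G$ and may be repeated, and no tree occurs on both sides. We must show that there are no trees.

Apply \ref{F1} and Lemma \ref{lem:standard}. Taking the orthogonal complement of the $\Lambda_{\Gamma_i}$ and $\Lambda_{A_k}$ gives an inclusion
\begin{equation}\label{eq:incl}
\bigoplus_j\Lambda^\vee_{\Delta_j}\ \subset\ \bigoplus_i\Lambda^\vee_{\Gamma_i}\oplus\bigoplus_k\Lambda^\vee_{A_k}\oplus\Z^m
\end{equation}
of some finite index $d$. Hence
\[ \prod_j\det\Delta_j=d^2\,|H_1(L)|\prod_i\det\Gamma_i. \]
The same argument applies to $[-L]+\sum_j[Y_{\Delta_j}]=\sum_i[Y_{\Gamma_i}]$, and gives $\prod_i\det\Gamma_i\geq\prod_j\det\Delta_j$. So $d=1$ and $L=S^3$.

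Thus \eqref{eq:incl} is an equality. The left side has no unit vectors, so $m=0$. By \ref{F2} and \ref{F3}, the two sides of the relation consist of the same trees. Both are therefore empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use the doubling argument of \cite{ACP}. Write $L=\#_kY_{A_k}$. Let $X$ and $X'$ be the chessboard fillings of $Y_0$ and $-Y_0$, with lattices
\[ \Lambda_0=\bigoplus\Lambda_{\Gamma_i}\oplus\bigoplus\Lambda_{A_k}\oplus\bigoplus\Lambda^\vee_{\Delta_j},\qquad
\Lambda_0'=\bigoplus\Lambda^\vee_{\Gamma_i}\oplus\bigoplus\Lambda^\vee_{A_k}\oplus\bigoplus\Lambda_{\Delta_j}. \]
Let $W$ be a rational homology cobordism from $Y_0$ to $Y$. Removing a neighbourhood of an arc joining the two ends of $W\cup_Y-W$ gives a rational homology ball bounded by $Y_0\#-Y_0$. So by \ref{F1}, the closed manifold $X\cup W\cup-W\cup X'$ gives a cubiquitous embedding $\Lambda_0\oplus\Lambda_0'\subset\Z^N$.

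By Lemma \ref{lem:standard}, all the trees $\Gamma_i$, $A_k$ and $\Delta_j$ are standard, on disjoint sets of coordinates. Their orthogonal complement contains the sum of the remaining summands, and has the same rank and determinant. So the two are equal. By \ref{F2}, each summand $\Lambda^\vee_{\Delta_j}$ is the full flow lattice on one of these sets of coordinates. By \ref{F3}, that set belongs to a tree isomorphic to $\Delta_j$, and so not to a $\Gamma_i$ or an $A_k$. Hence $\Lambda_0$ is primitive in $\Z^N$.

The intersection lattice of $V=X\cup W$ lies between $\Lambda_0$ and $\Z^N$ and has the rank of $\Lambda_0$. So it equals $\Lambda_0$. The cokernel of $H_2(V)\to H_2(V,Y)$ injects into $H_1(Y)$, and it surjects onto $\Lambda_0^*/\Lambda_0\cong H_1(Y_0)$. A subquotient of a finite abelian group is isomorphic to a subgroup of it, which completes the proof.
\end{proof}

\end{document}
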